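# Recursion Formulae for Tensor Matter and Rigid $W_N$ Conformal Blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an infinite family of one-box recursion formulae for the Nekrasov factor of a $U(N)$ hypermultiplet in the antisymmetric or symmetric representation, in a generic $\Omega$-background. With one antisymmetric and two fundamental hypermultiplets, every formula of the family is proved to be a Ward identity of a $W_N$ three-point block. The block has one generic puncture, and its other two punctures are those of Simpson's even and odd rigid families. Neither is a simple puncture when $N\ge4$. We show that the block exists and is unique, and that its components in an explicit basis equal the Nekrasov factor.

## 1 Introduction

The instanton partition function of a four-dimensional $\mathcal N=2$ gauge theory is computed by localization [1], and the AGT relation identifies it with a conformal block of the $W_N$ algebra [2]. For linear quivers the relation rests on one building block, the bifundamental factor. Kanno, Matsuo and Zhang [3] found that this factor obeys infinitely many recursion formulae, which add or remove one box and are organized by the algebra SH$^c$ of [4]. They identified the lowest ones with the Ward identities of $J_{\pm1}$ and $L_{\pm1}$.

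The bifundamental case is now well understood. The factor is a matrix element of a semi-degenerate vertex operator [5], and its recursion has a holomorphic field form [6]. Neguţ proved its commutation relations for $N=2$ and, after $q$-deformation, for all $N$ [7]. Recent proofs for $2N$ flavours use screening integrals [8]. All of this concerns the simple puncture, whose momentum lies along $\omega_1$ or $\omega_{N-1}$.

A general $W_N$ three-point block is not fixed by symmetry. Uniqueness is expected when the Fuchsian equation with the same local data is rigid; see [9]. If one of the three points is generic, Simpson's list of rigid cases [10] consists of a sporadic case with $N=6$ and three infinite families:

| family | multiplicities at the other two points |
|---|---|
| hypergeometric | $[N-1,1]$ and $[1^N]$ |
| even, $N=2n$ | $[n,n]$ and $[n,n-1,1]$ |
| odd, $N=2n+1$ | $[n+1,n]$ and $[n,n,1]$ |

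The first row is the case treated in [3, 5–8]. In class $\mathcal S$, the other two describe one antisymmetric and two fundamental hypermultiplets [11], and the corresponding degenerate momenta were proposed in [12]. As far as we know, no formula for these blocks has been given for $N\ge4$. One obstacle is that the Young diagram weight of antisymmetric matter [13] has spurious poles in the mass. Its contour integral also has poles that are not labelled by $N$ Young diagrams [14].

This article treats both families. We first show that the tensor factor $Z$ satisfies
$$\delta_kZ-U_kZ=0,\qquad k=0,1,2,\dots,\tag{1}$$
where $\delta_k$ changes the diagrams by at most one box and $U_k$ is a polynomial in the parameters. We then prove that all of (1) are Ward identities, and that they determine the block:
$$\text{three-point block}=\sum_Y Z(Y)\,P_Y .\tag{2}$$
Here $P_Y$ is an explicit triangular deformation of the fixed-point basis, and the deformation removes the spurious poles. The main step is a closed commutation relation between a spin-three Hamiltonian and a vertex operator with momentum along any fundamental weight.

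Section 2 defines $Z$ and section 3 derives (1). Section 4 describes the algebra behind the recursion, and section 5 expresses it through $W_N$ currents. Section 6 states and proves (2). The longer computations and the proof of existence are given in the appendices.

## 2 Nekrasov factor of tensor matter

All parameters are treated as independent indeterminates, so the results hold for generic values. Put $\epsilon=\epsilon_1+\epsilon_2$, $\hbar=-\epsilon_1\epsilon_2$ and
$$S(z)=\frac{(z-\epsilon_1)(z-\epsilon_2)}{z(z-\epsilon)}=S(\epsilon-z),\qquad G(z)=(z+\epsilon_1)(z+\epsilon_2)(z-\epsilon).$$
We write $\langle f\rangle$ for the coefficient of $z^{-1}$ at $z=\infty$, which is the sum of all finite residues of $f$.

Let $Y=(Y_1,\dots,Y_N)$ be a tuple of Young diagrams. A box $x=(i,j)\in Y_p$ has content $u_x=a_p+(i-1)\epsilon_1+(j-1)\epsilon_2$. Let $\mathsf A(Y)$ and $\mathsf B(Y)$ be the sets of addable and removable boxes, and set
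$$\mathcal Y_Y(z)=\prod_p(z-a_p)\prod_{x\in Y}S(z-u_x)=\frac{\prod_{x\in\mathsf A(Y)}(z-u_x)}{\prod_{x\in\mathsf B(Y)}(z-u_x-\epsilon)} .$$

For a polynomial $g$, define
$$Z(Y)=\prod_{x\in Y}\frac{g(u_x)\prod_p(\epsilon-u_x-a_p)}{2u_x(2u_x-\epsilon)}\ \prod_{\{x,y\}\subset Y}S(u_x+u_y),\tag{3}$$
where the last product runs over unordered pairs of distinct boxes.

Up to a sign per box, (3) is the fixed-point weight of one antisymmetric and $\deg g$ fundamental hypermultiplets [13]. The tensor mass $m$ has been absorbed by shifting all $a_p$ by $(m+\epsilon)/2$. The choice $g(u)=2u(2u-\epsilon)(2u-\epsilon_1)(2u-\epsilon_2)$ gives the symmetric hypermultiplet.

## 3 Recursion formula for the tensor factor

We now give the precise form of (1). With $u=u_x$, introduce
$$\Lambda^+(Y,x)=\operatorname*{Res}_{z=u}\frac1{\mathcal Y_Y(z)},\qquad \Lambda^0(Y)=-\frac{g(0)\,\mathcal Y_Y(\epsilon)}{2\epsilon\,\mathcal Y_Y(0)},$$
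$$\Lambda^-(Y+x,x)=\frac{\hbar\,g(u)g(-u)\,\mathcal Y_Y(\epsilon+u)\,\mathcal Y_Y(\epsilon-u)}{2\epsilon u\,G(2u)\,\mathcal Y_Y(-u)} .$$
For a function $\varphi$ on tuples, put
$$(\delta_k\varphi)(Y)=\sum_{x\in\mathsf A(Y)}u_x^k\Lambda^+(Y,x)\varphi(Y+x)+\delta_{k,0}\Lambda^0(Y)\varphi(Y)+\sum_{x\in\mathsf B(Y)}(-u_x)^k\Lambda^-(Y,x)\varphi(Y-x).$$
The polynomials $U_k$ are defined by
$$\Omega_Y(z)=g(z)\frac{\mathcal Y_Y(\epsilon-z)}{\mathcal Y_Y(z)},\qquad R_Y(z)=\frac{\Omega_Y(z)}{2z(2z-\epsilon)},\qquad U_k(Y)=\langle z^kR_Y\rangle-\Big(\frac\epsilon2\Big)^k\frac{g(\epsilon/2)}{2\epsilon}.$$

**Theorem 1.** *For every polynomial $g$ and all $k\ge0$, we have $\delta_kZ=U_kZ$. Every solution of these equations is a multiple of $Z$.*

*Proof.* From (3),
$$\frac{Z(Y+x)}{Z(Y)}=\frac{g(u_x)\,\mathcal Y_Y(\epsilon-u_x)}{2u_x(2u_x-\epsilon)}.$$
The poles of $R_Y$ are simple. They lie at $u_x$ for $x\in\mathsf A(Y)$, at $0$, at $-u_x$ for $x\in\mathsf B(Y)$, and at $\epsilon/2$. The respective residues are
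$$\Lambda^+(Y,x)\frac{Z(Y+x)}{Z(Y)},\qquad\Lambda^0(Y),\qquad\Lambda^-(Y,x)\frac{Z(Y-x)}{Z(Y)},\qquad\frac{g(\epsilon/2)}{2\epsilon}.\tag{4}$$
For the third, write $\mathcal Y_Y(z)=\mathcal Y_{Y-x}(z)S(z-u_x)$ and use $\operatorname{Res}_0S=\hbar/\epsilon$. Summing the residues of $z^kR_Y$ gives the recursion.

If a solution vanishes for $|Y|\le\ell$, then $\sum_xu_x^k\Lambda^+(Y,x)\varphi(Y+x)=0$ for all $k$ and all $|Y|=\ell$. The $u_x$ are distinct, so the solution also vanishes at level $\ell+1$. ∎

## 4 Symmetry algebra

Let $\widehat M$ be the space of functions on tuples, and let $M$ be spanned by the indicator functions $|Y\rangle$. Up to normalization, the generators of SH$^c$ [3, 4] act by
$$(E[f]\varphi)(Y)=\sum_{x\in\mathsf B(Y)}f(u_x)\Big(\operatorname*{Res}_{z=u_x}\mathcal Y_Y(z+\epsilon)\Big)\varphi(Y-x),$$
$$(F[f]\varphi)(Y)=\sum_{x\in\mathsf A(Y)}f(u_x)\Lambda^+(Y,x)\varphi(Y+x),$$
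together with multiplication by $p_k(Y)=\sum_{x\in Y}u_x^k$. We write $E_k=E[z^k]$ and $F_k=F[z^k]$, so that $[p_k,E_l]=E_{k+l}$ and $[F_l,p_k]=F_{k+l}$.

Fix $q(z)=(z-\nu_1)(z-\nu_2)$ and put
$$\tilde E[f]=\frac{E[qf]}{2\hbar},\qquad \chi_Y(z)=-\frac{q(z)}{2\epsilon}\,\frac{\mathcal Y_Y(z+\epsilon)}{\mathcal Y_Y(z)} .$$
The standard commutator of SH$^c$ is diagonal:
$$[F[f],\tilde E[f']]=\sum_{x\in\mathsf A(Y)\cup\mathsf B(Y)}\operatorname*{Res}_{z=u_x}ff'\chi_Y .\tag{5}$$

Adding a box $x$ multiplies $\chi_Y(z)$ by $\Gamma(z-u_x)$, where $\Gamma(z)=-G(z)/G(-z)=1+2\hbar\epsilon z^{-3}+\cdots$. Hence $-2\epsilon\chi_Y=z^2+\sigma_1z+\sigma_2+O(z^{-1})$, with $\sigma_1,\sigma_2$ independent of $Y$:
$$\sigma_1=N\epsilon-\nu_1-\nu_2,\qquad \eta:=2\sigma_2-\sigma_1^2=2\epsilon\sum_pa_p-N\epsilon^2-\nu_1^2-\nu_2^2 .\tag{6}$$

The algebra that we need is generated by
$$H=p_1+\tilde E_0,\qquad b_0=F_0-\frac{\sigma_2}{2\epsilon},\qquad b_{k+1}=[b_k,H].$$
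The operator $H$ is triangular, and $HX=Xp_1$ for
$$(X\varphi)(Y)=\sum_{r\ge0}\ \sum_{Y^0\subset\dots\subset Y^r=Y}\varphi(Y^0)\prod_{j=1}^r\frac{q(u_j)\,\mathcal Y_{Y^{j-1}}(u_j+\epsilon)}{2\epsilon\,(u_1+\dots+u_j)} .\tag{7}$$
Here $Y^j$ is obtained from $Y^{j-1}$ by adding one box of content $u_j$. Indeed, the graded parts of (7) satisfy $[p_1,X_r]=-\tilde E_0X_{r-1}$. The basis in (2) consists of the eigenvectors
$$P_Y=X|Y\rangle\in\widehat M .$$

From now on we take
$$g(z)=\begin{cases}(z-\nu_1)(z-\nu_2),&N\text{ odd},\\-(z-\nu_1)(z+\nu_2),&N\text{ even}.\end{cases}\tag{8}$$
In both cases $g(0)=q(0)$, $g(z)g(-z)=q(z)q(-z)$, and $\Omega_Y(z)=-z^2+O(z)$. The next two statements express the whole recursion in terms of the $b_k$.

**Proposition 2.** $X^{-1}b_kX=\delta_k$ *for all $k\ge0$.*

**Proposition 3.** *There are noncommutative polynomials $\widehat U_k$ such that $U_k=\widehat U_k(\delta_0,\delta_1,\dots)$. Their coefficients depend only on $\epsilon_1$, $\epsilon_2$, $\eta$, $g(\epsilon/2)$ and the polynomial $g(z)g(\epsilon-z)$.*

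They are proved in appendices A and B. With $B_k=b_k-\widehat U_k(b_0,b_1,\dots)$, Theorem 1 becomes
$$B_k\Phi=0\ \text{ for all }k\quad\Longleftrightarrow\quad\Phi=\Phi(\emptyset)\,XZ .\tag{9}$$
The $\widehat U_k$ have no other dependence on $N$. This will allow us to compare different ranks.

### 4.1 Comparison with known structures

For $N=1$, $H$ is a form of the $BC_\infty$ Calogero–Moser operator. Proposition 2 and the weight (3) then correspond to the Pieri and evaluation formulae for Jacobi polynomials [15], which guided our construction.

The relations among the $\delta_k$ are of twisted Yangian type; compare [16]. Fixing a triangular conjugation by a single Hamiltonian also parallels the method of [17]. None of these results is used in the proofs.

## 5 $W_N$ currents in SH$^c$

Take $N$ bosons with $[\alpha^i_m,\alpha^j_l]=\hbar m\,\delta_{ij}\delta_{m+l,0}$. On the Fock space $\mathcal F(a)$, set
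$$J^i(w)=\frac{a_i+(N-i)\epsilon}{w}+\sum_{m\ne0}\alpha^i_mw^{-m-1}.$$
The Miura operator
$$(\epsilon\partial+J^1)\cdots(\epsilon\partial+J^N)=\sum_kW^{(k)}(w)(\epsilon\partial)^{N-k}$$
defines free generators of the algebra $\mathcal W=\text{Heisenberg}\otimes W_N$ [18].

We use the following theorem of Schiffmann–Vasserot and Maulik–Okounkov [4, 19], written in our normalization. For generic $a$, the $\mathcal W$-module $\mathcal F(a)$ is irreducible. There is a graded isomorphism $M\cong\mathcal F(a)$ under which $E_0=-\sum_i\alpha^i_{-1}$, $F_0=\sum_i\alpha^i_1$ and
$$\begin{aligned}\hbar p_1={}&\frac12\sum_i\sum_{m,l>0}\big(\alpha^i_{-m}\alpha^i_{-l}\alpha^i_{m+l}+\alpha^i_{-m-l}\alpha^i_m\alpha^i_l\big)\\&+\sum_i\sum_{m>0}\Big(a_i+\frac{m-1}2\epsilon\Big)\alpha^i_{-m}\alpha^i_m+\epsilon\sum_{i<j}\sum_{m>0}m\,\alpha^i_{-m}\alpha^j_m .\end{aligned}\tag{10}$$
The same formulae, with $E_k=(\operatorname{ad}p_1)^kE_0$ and $p_0$ the level, define these operators on every Fock space, including degenerate ones.

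Put $J=W^{(1)}$, $T=\frac12J^2-W^{(2)}$ and $I=W^{(3)}-JW^{(2)}+\frac13J^3$. Explicitly,
$$T=\tfrac12\sum_i(J^i)^2-\epsilon\sum_i(i-1)\partial J^i,$$
$$I=\tfrac13\sum_i(J^i)^3-\epsilon\sum_{i<j}J^i\partial J^j-\epsilon\sum_i(i-1)J^i\partial J^i+\epsilon^2\sum_i\tbinom{i-1}2\partial^2J^i .$$
Under a common shift $J^i\to J^i+s(w)$, these currents change, up to scalars, by
$$T\to T+sJ,\qquad I\to I+2sT+\big(s^2-(N-1)\epsilon\,\partial s\big)J .\tag{11}$$

Appendix C shows that, up to a constant,
$$2\hbar H=\oint w(w-1)I+\oint\tau T-\nu_1\nu_2J_{-1}+\mathcal N,\tag{12}$$
where $\oint$ denotes the residue in $w$ and
$$\tau(w)=\nu_1+\nu_2+(N-1)\epsilon(1-2w),\qquad\mathcal N=\epsilon\sum_{m\ge2}(m-1)J_{-m}(J_m-J_{m-1}).$$

In rank one we can already solve (9).

**Lemma 4.** *For $N=1$, $XZ$ is the Fock vacuum. Hence all $B_k$ annihilate the vacuum.*

*Proof.* Let $\Phi=XZ$. Since $\Omega_Y/\Omega_\emptyset=1+O(z^{-3})$, both $U_0$ and $U_1$ are scalars. So $\Phi$ is an eigenvector of $b_0=F_0+\text{const}$ and of $b_1=F_1-\hbar p_0+\text{const}$.

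By (3) and (7), $\Phi(\square)=-q(a)/2a+q(a)/2a=0$. Evaluating the two eigenvalue equations at $\emptyset$ therefore gives $\alpha_1\Phi=0$ and $(F_1-\hbar p_0)\Phi=0$.

From (10), $[F_1-\hbar p_0,\alpha_m]=-\hbar m(\alpha_{m+1}-\alpha_m)$ for $m\ge1$. By induction, $\alpha_m\Phi=0$ for all $m\ge1$. ∎

## 6 Nekrasov factor as a correlator and $W_N$ constraints

Let $L_0$ and $L_1$ be $\mathcal W$-submodules of Fock spaces, generated by their vacua $v_0$ and $v_1$. A *three-point block* is a linear map $\mathcal V:L_1\otimes L_0\to\widehat M$ that satisfies the Ward identities
$$\Big(\oint_\infty fO\Big)\mathcal V(v\otimes v')=\mathcal V\Big(\Big(\oint_1fO\Big)v\otimes v'\Big)+\mathcal V\Big(v\otimes\Big(\oint_0fO\Big)v'\Big)\tag{13}$$
for every current $O\in\mathcal W$ and every $f\in\mathbb C[w^{\pm1},(w-1)^{-1}]$. The subscript indicates the point at which $f$ is expanded.

Let $N\ge3$ and $n=\lfloor N/2\rfloor$. The two degenerate punctures are chosen as follows.

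* At $w=1$, the zero modes of $J^1,\dots,J^N$ on $v_1$ are $(c^{\,n},0^{N-n})$, where $c=(N-n)\epsilon-\nu_1-\nu_2$.
* At $w=0$, $v_0$ is the vacuum of $\mathcal F(a')$, where
$$a'=\big(\theta;\ \nu_2-(N-n-2)\epsilon,\dots,\nu_2-\epsilon,\nu_2;\ \nu_1-(n-1)\epsilon,\dots,\nu_1-\epsilon,\nu_1\big).$$
Charge conservation, $\sum a'_i+nc=\sum a_i$, fixes $\theta$.

The zero modes are constant on groups of sizes $[n,N-n]$ at $w=1$ and $[1,N-n-1,n]$ at $w=0$. These are the even and odd families. Their $W_N$ momenta are generic within these types, since our choices only fix the $U(1)$ charges.

**Theorem 5.** *The space of three-point blocks is one-dimensional. It contains a block with*
$$\Phi:=\mathcal V(v_1\otimes v_0)=\sum_YZ(Y)\,P_Y,$$
*where $Z$ is the Nekrasov factor (3) with $g$ as in (8). Under $\varphi=X^{-1}\Phi$, each recursion formula $\delta_k\varphi=U_k\varphi$ is a consequence of (13).*

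Appendix D proves that a nonzero block exists and that every block is determined by $\Phi$. Here we compute $\Phi$.

### 6.1 Modified vertex operator

As in the bifundamental case [3, 5, 20], the $U(1)$ part of the vertex operator has to be modified. Put
$$V=\mathcal V(v_1\otimes\,\cdot\,),\qquad t=n\epsilon,\qquad\mathcal G=\exp\Big(\frac t\hbar\sum_{m>0}\frac{J_m}m\Big),\qquad\tilde V=V\mathcal G .$$
Note that $\tilde Vv_0=\Phi$.

**Proposition 6.** *For any $1\le n<N$, any source module $L_0$, and $c=(N-n)\epsilon-\nu_1-\nu_2$,*
$$F_0\tilde V=\tilde V(F_0+nc),\qquad H\tilde V=\tilde V(H+tp_0+\mathrm{const}).$$

*Proof.* By (13), $[J_m,V]=ncV$ for all $m$. This gives the first relation. It also shows that $J_m-J_{m-1}$ commutes with $V$, so a telescoping sum yields
$$[\mathcal N,V]=-tc\,V\sum_{m\ge1}J_m .$$

By (13) again, the local terms of (12) contribute
$$\mathcal V\big((I_{-1}+\tau(1)T_{-1})v_1\otimes\,\cdot\,\big)+\text{const}\cdot V.$$
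If the zero modes on $v_1$ are $c_i$, the formulae for $T$ and $I$ give
$$T_{-1}v_1=\sum_ic_i\alpha^i_{-1}v_1,\qquad I_{-1}v_1=\sum_i\Big(c_i^2+\epsilon(i-1)c_i+\epsilon\sum_{j>i}c_j\Big)\alpha^i_{-1}v_1 .$$
For $(c^{\,n},0^{N-n})$ this means $I_{-1}v_1=(c+(n-1)\epsilon)T_{-1}v_1$. Our choice of $c$ gives $\tau(1)=-c-(n-1)\epsilon$, so the descendant cancels. Thus
$$2\hbar HV=V\Big(2\hbar H-tc\sum_{m\ge1}J_m+\text{const}\Big).\tag{14}$$

The operator $2\hbar(H+tp_0)$ has the form (12), with $\tau$ replaced by $\tau+2tw$. Conjugation by $\mathcal G$ is the shift (11) with $s=t/(1-w)$. The term $2sT$ contributes $-2t\oint wT$, which restores $\tau$.

Up to scalars, everything else produced by the shift is a multiple of $\sum_{m\ge1}J_m$. The coefficients coming from $I$, $T$ and $\mathcal N$ add up to
$$\big(-t^2+(N-1)\epsilon t\big)+t\big(\tau(1)+2t\big)-N\epsilon t=-tc .$$
Therefore $\mathcal G\,2\hbar(H+tp_0)\,\mathcal G^{-1}$ equals the operator in parentheses in (14), up to a constant. ∎

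### 6.2 Reduction of the source to one boson

Let $\mathcal F^1\subset\mathcal F(a')$ be the subspace generated from $v_0$ by the first boson.

**Lemma 7.** *The operators $F_0$ and $H+tp_0$ preserve $\mathcal F^1$. They act on it as the rank-one operators $F_0$ and $H$ with Coulomb parameter $\theta+t$ and polynomial*
$$q'(z)=(z-\nu_1)\big(z-\nu_2-(2n+1-N)\epsilon\big).$$

*Proof.* By (10), $p_1$ and $F_0$ preserve $\mathcal F^1$ and restrict to the rank-one operators. For $j\ge2$, we have on $\mathcal F^1$
$$[p_1,\alpha^j_{-1}]=a'_j\alpha^j_{-1}+\epsilon\sum_{i<j}\alpha^i_{-1}.$$
Put $\psi_j(z)=\prod_{i>j}(z-a'_i+\epsilon)/(z-a'_i)$. Solving the resulting triangular system gives, on $\mathcal F^1$,
$$(z-\operatorname{ad}p_1)^{-1}E_0=\psi_1(z)\,(z-\operatorname{ad}p_1)^{-1}(-\alpha^1_{-1})-\sum_{j\ge2}\frac{\psi_j(z)}{z-a'_j}\,\alpha^j_{-1}.$$

The products telescope within each group of $a'$. Hence $q(z)\psi_j(z)/(z-a'_j)$ is a polynomial for $j\ge2$, and
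$$q(z)\psi_1(z)=(z-\nu_1+n\epsilon)\big(z-\nu_2+(N-n-1)\epsilon\big)=q'(z+t).$$
Multiply the resolvent by $q(z)$ and take $\langle\cdot\rangle$. The last sum drops out, and $E[q]$ restricts to the rank-one operator $E[q\psi_1]$. Adding $tp_0$ shifts all contents by $t$. ∎

### 6.3 Ward identities of all orders

We mark the data of this rank-one module by a prime. By (8), $g'=q'$. For odd $N$ we have $g'=g$, and for even $N$ we have $g'=(z-\nu_1)(z-\nu_2-\epsilon)$. In both cases
$$g'(z)g'(\epsilon-z)=g(z)g(\epsilon-z),\qquad g'(\epsilon/2)=g(\epsilon/2).$$

The function $\chi'_\emptyset$ equals the rank $N$ function with parameters $a'_i+t$ and $\nu_i+t$. Since $\sigma_1=c+t$, formula (6) gives
$$\sigma_1'=c-t,\qquad\eta'-\eta=2t(\sigma_1-c-t)=0,\qquad\sigma_2'-\sigma_2=-2tc .$$

The last equality and Proposition 6 imply $b_0\tilde V=\tilde Vb'_0$. Taking commutators with $H$ gives $b_k\tilde V=\tilde Vb'_k$ for every $k$. The other equalities show that Proposition 3 produces the same polynomials $\widehat U_k$ for both modules. By Lemma 4,
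$$B_k\Phi=B_k\tilde Vv_0=\tilde VB'_kv_0=0\qquad(k\ge0).$$
Equation (9) now gives $\Phi=\Phi(\emptyset)XZ$. Together with appendix D, this proves Theorem 5. ∎

### 6.4 Consequences

Setting $\varphi=Z$ in (7) gives each fixed-point component $\Phi(Y)$ as a finite sum of products. The term $r=0$ is the Nekrasov factor, and the other terms cancel its spurious poles.

**Corollary 8.** *For fixed $\epsilon_1$, $\epsilon_2$ and differences $a_p-a_1$, the component $\Phi(Y)$ is a polynomial in $a_1,\nu_1,\nu_2$. It is therefore polynomial in all three masses.*

*Proof.* By appendix D, every $(F_{k_1}\cdots F_{k_r}\Phi)(\emptyset)$ is polynomial in $a$ and $\nu$. Order the boxes of $Y$, and select each one among the addable boxes by a Lagrange polynomial. This writes $\Phi(Y)$ as a combination of such expressions. The denominators involve only differences of contents. ∎

For $N=3$ and one box, the formula reduces to $\Phi(\square_p)=q(a_p)(a_p-\theta)$. This is the weight of three fundamental hypermultiplets, as expected from $\Lambda^2\mathbf3=\bar{\mathbf3}$.

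Any block in which the two punctures are fused is obtained by pairing $\Phi$ with a covector. For a simple and a generic puncture, this covector is the known product of $N$ fundamental factors and the vector multiplet factor [5]. One obtains an explicit Young diagram series for the four-point block associated with $SU(N)$ with one antisymmetric and $N+2$ fundamental hypermultiplets. By section 2, a specialization of four of the masses gives the theory with a symmetric hypermultiplet.

At one instanton, the correction in (7) is the additional pole of the contour integral [14]. Let $f$ describe further flavours, with $\deg f\le N-3$. The integrand is proportional to $f(z)R_\emptyset(z)/\mathcal Y_\emptyset(z+\epsilon)$. The terms $r=1$ of (7) contribute
$$\sum_p\operatorname*{Res}_{z=a_p}\frac{q(z)f(z)}{2\epsilon z\,\mathcal Y_\emptyset(z)}=-\frac{q(0)f(0)}{2\epsilon\,\mathcal Y_\emptyset(0)},$$
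which equals the residue of that integrand at $z=0$.

## 7 Conclusion

The one-box recursion extends from bifundamental to tensor matter, and all its members are $W_N$ Ward identities. They give a product formula for the rigid three-point blocks of the even and odd families, for all $N$ and generic $\epsilon_1,\epsilon_2$. Together with the semi-degenerate case, this covers every infinite family in Simpson's list.

Two questions remain. Our result concerns the fixed-point weight and the conformal block. We have not proved that the corrections in (7) reproduce the additional Jeffrey–Kirwan residues beyond the one-instanton comparison above. We have also not treated the sporadic rigid case with $N=6$.

## Appendix A. Proof of Proposition 2

### A.1 Only one box moves

Write $\chi_k=\langle z^k\chi\rangle$, so that $[F_k,\tilde E_l]=\chi_{k+l}$ and $\chi_0=-\hbar p_0+\text{const}$. Put
$$H_3=p_3+\tilde E_2+[\tilde E_1,\tilde E_0].$$
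The terms of $[H,H_3]$ of degrees one and two cancel, and the remaining term is $[\tilde E_0,[\tilde E_1,\tilde E_0]]$. The $\tilde E_k$ are conjugate to the $E_k$ by a diagonal operator. Since $[E_1,E_0]\propto J_{-2}$ by appendix C, this term vanishes.

Thus $X^{-1}H_3X$ commutes with $p_1$. It equals $p_3$ plus terms that only add boxes, and such terms change $p_1$. Hence $X^{-1}H_3X=p_3$.

Direct commutation gives $b_1=F_1+\chi_0$, $b_2=F_2+\chi_1-\hbar\tilde E_0$ and
$$b_3=F_3+\chi_2+[\chi_1,\tilde E_0]+\hbar\tilde E_1=[b_0,H_3].$$
Let $m(Y,Y')$ be the matrix of $X^{-1}b_0X$, and put $\Delta_k=p_k(Y')-p_k(Y)$. The last identity shows that a nonzero entry requires $\Delta_3=\Delta_1^3$. By triangularity, $Y'$ has at most one box outside $Y$.

Shifting all $a_p$ by a large constant shows that $|Y'|-|Y|\in\{0,\pm1\}$. Two unwanted cases remain. If a box of content $u$ is added and one of content $v$ is removed, then $\Delta_1^3-\Delta_3=-3uv(u-v)\neq0$. If $u$ is added and $v,v'$ are removed, the difference is $-3(u-v)(u-v')(v+v')\ne0$. So $Y$ and $Y'$ differ by at most one box.

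### A.2 The coefficients

Clearly $m(Y,Y+x)=\Lambda^+(Y,x)$. Since $X_1=-\tilde E[1/z]$, formula (5) gives
$$[F_0,X_1]=\chi_Y(0)+\frac{\sigma_2}{2\epsilon}.$$
Therefore $m(Y,Y)=\chi_Y(0)=\Lambda^0(Y)$.

The entry $m(Y+x,Y)$ is that of $[F_0,X_2]-X_1[F_0,X_1]$. Put $u=u_x$, and let
$$e=e(Y,x)=-\frac{q(u)\,\mathcal Y_Y(u+\epsilon)}{2\epsilon}$$
be the entry of $\tilde E_0$. Adding another box $y$, of content $v$, multiplies $e(Y,x)$ by $S(v-u)$ and $\Lambda^+(Y,x)$ by $1/S(u-v)$. Also, $\operatorname{Res}_v\chi_Y$ equals $\Lambda^+(Y,y)e(Y,y)$ when $y$ is addable. When $y$ is removable, it is minus the same product taken at $Y-y$.

Each term of $[F_0,X_2]$ adds $x$ and some box $y$, in one of two orders, and removes $y$. By the rules just stated, the terms with a given $y$ sum to $e\operatorname{Res}_v\Theta$, where
$$\Theta(z)=\frac1{z+u}\Big(\frac{\chi_{Y+x}(z)}u+\frac{\chi_Y(z)}z\Big).$$
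The residue of $\Theta$ at $u$ vanishes because $\Gamma(0)=-1$. Its only other poles are $0$ and $-u$. We have $\operatorname{Res}_0\Theta=\chi_Y(0)/u$ and $\langle\Theta\rangle=-\sigma_2/(2\epsilon u)$, and these two contributions cancel against $-X_1[F_0,X_1]$. Hence
$$m(Y+x,Y)=-e\operatorname*{Res}_{z=-u}\Theta=\frac{e\,\chi_Y(-u)}u\big(1-\Gamma(-2u)\big)=\frac{2\hbar\epsilon\,e\,\chi_Y(-u)}{u\,G(2u)}=\Lambda^-(Y+x,x).$$
This proves the case $k=0$. Each commutator with $p_1$ multiplies the entries by $\Delta_1$, which gives all $k$. ∎

## Appendix B. Proof of Proposition 3

Write
$$h(z)=\Omega_Y(z)\Omega_Y(-z)=4\epsilon^2\chi_Y(z)\chi_Y(-z)=z^4+\eta z^2+\sum_{j\ge0}h_jz^{-2j}.$$
We claim that, if $(z_1z_2)^jG(z_1-z_2)=\sum f_{kl}z_1^kz_2^l$, then
$$\sum_{k,l}f_{kl}\,\delta_k\delta_l=(-1)^j\frac\hbar{4\epsilon}\,h_j .\tag{15}$$

Conjugate by multiplication by $Z$. By (4), $\delta_k$ becomes a sum over the poles $z_1\ne\epsilon/2$ of $R_Y$, with weight $z_1^k\operatorname{Res}_{z_1}R_Y$. Each pole specifies a move $Y\to Y'$, and for all three kinds of move
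$$R_{Y'}(z)=R_Y(z)\,\frac{S(z+z_1)}{S(z-z_1)} .$$
With $y=z_1-z_2$, we have $G(y)/S(-y)=y(y^2-\epsilon^2)$. The left side of (15) is therefore a sum of iterated residues of the antisymmetric function
$$(z_1z_2)^j\,y(y^2-\epsilon^2)\,S(z_1+z_2)\,R_Y(z_1)R_Y(z_2).$$

Two distinct poles of $R_Y$ lead to the same final diagram in either order, so their contributions cancel. The pole at $z_2=z_1\ne0$ is removed by the factor $y$.

There is no pole at $z_2=\epsilon-z_1$. For $z_1=0$ it is removed by $y^2-\epsilon^2$. For $z_1\neq0$, $\Omega_Y$ vanishes there, because
$$\Omega_Y(z)\Omega_Y(\epsilon-z)=g(z)g(\epsilon-z).\tag{16}$$

Only $z_2=-z_1$ remains, and it returns to $Y$. Put $k(z)=(-z^2)^jh(z)/z$. A pole $z_1\ne0$ contributes $\frac\hbar{2\epsilon}\operatorname{Res}_{z_1}k$, and $z_1=0$ contributes $\frac\hbar{4\epsilon}\operatorname{Res}_0k$. The function $k$ is odd, and its nonzero poles are the points $\pm z_1$. The total is $\frac\hbar{4\epsilon}\langle k\rangle$, which proves (15).

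Finally, (16) gives
$$\frac{\Omega_Y(z)}{\Omega_Y(z+\epsilon)}=\frac{h(z)}{g(-z)g(z+\epsilon)} .$$
Write $\Omega_Y=-z^2\exp\sum_{j\ge1}\omega_jz^{-j}$ and take logarithms. The coefficient of $z^{-j-1}$ on the left is $j\epsilon\,\omega_j$ plus terms involving only earlier coefficients. So each $\omega_j$ is a polynomial in the $h_i$, with coefficients depending only on $\epsilon$, $\eta$ and $g(z)g(\epsilon-z)$. Substituting (15) into the definition of $U_k$ completes the proof. ∎

## Appendix C. The Hamiltonian in terms of currents

Put $\alpha^i(w)=wJ^i(w)-(N-i)\epsilon$, and let
$$K=\Big[\tfrac13\sum_i(\alpha^i)^3-\epsilon\sum_{i<j}\alpha^i\,w\partial\alpha^j\Big]_{w^0}.$$
Up to constants, (10) and the formulae for $I$ and $T$ give
$$2\hbar p_1=K+\epsilon\sum_{m>0}mJ_{-m}J_m-\epsilon\hbar p_0,$$
$$I_0=K+(2N-3)\epsilon\hbar p_0+\epsilon\sum_{m>0}J_{-m}J_m,\qquad T_0=\hbar p_0 .$$
Hence
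$$2\hbar p_1=I_0-2(N-1)\epsilon T_0+\epsilon\sum_{m\ge2}(m-1)J_{-m}J_m+\text{const}.$$

The commutator with $J_{-1}$ is the first-order part of (11) with $s=-\hbar w^{-2}$. This gives $E_1=-T_{-1}$.

The mode $T_{-1}/\hbar$ is the translation operator. Thus $[O_m,T_{-1}]=\hbar(m+d-1)O_{m-1}$ for a current $O$ of spin $d$, and
$$E_2=-I_{-1}+(N-1)\epsilon T_{-1}-\epsilon\sum_{m\ge2}(m-1)J_{-m}J_{m-1}.$$
Inserting these expressions into $2\hbar H=2\hbar p_1+E_2-(\nu_1+\nu_2)E_1+\nu_1\nu_2E_0$ gives (12).

## Appendix D. Existence of the block

Treat $c$ as an additional independent parameter. Let $\mathcal R$ be the polynomial ring in $a,\nu_1,\nu_2,c$ over a localization of $\mathbb C[\epsilon_1,\epsilon_2]$. We invert $\hbar\epsilon$ and the finitely many denominators, if any, of the structure constants of $\mathcal W$.

Define $L_0$ and $L_1$ over $\mathcal R$, and let $M^\vee$ be the right module generated by the vacuum covector $\xi_0$. Let $\mathcal C$ be the quotient of $M^\vee\otimes L_1\otimes L_0$ by the relations (13). Blocks are linear functionals on $\mathcal C$. We prove that $\mathcal C$ is free of rank one, generated by $\xi_0\otimes v_1\otimes v_0$. This remains true after $c$ is given its value from section 6.

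### D.1 Null vectors

Suppose that the zero modes on a Fock vacuum $v$ are constant on consecutive groups of sizes $m_1,m_2,\dots$. We claim that, for $j\ge1$,
$$W^{(k)}_{-j}v\in\sum_{l<k}\mathcal R\,W^{(l)}_{-j}v\qquad\text{if }k>\sum_i\min(m_i,j).\tag{17}$$

The Miura operator multiplied by $(-w)^N$ equals $\prod_i(z-\alpha^i(w))$, with $z=-\epsilon w\partial_w$. Apply it to $v$ times a power of $w$ with $z$-eigenvalue $\zeta$. Its level $j$ part is a vector-valued polynomial in $\zeta$. Up to sign, $W^{(k)}_{-j}v$ appears in it multiplied by a monic polynomial of degree $N-k$.

Each factor contributes either a creation mode or a scalar. In the order of application, a group of size $m$ has parameters $\nu,\nu-\epsilon,\dots,\nu-(m-1)\epsilon$. Take $\zeta=\nu-s\epsilon$ with an integer $0\le s<m-j$. After $r$ factors of this group, and with level $\ell$ created so far, the next scalar is $-(s+\ell-r)\epsilon$.

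The integer $s+\ell-r$ starts nonnegative and ends negative. It decreases only at scalar steps, and then by one. Some scalar factor therefore vanishes in every term.

The polynomial is thus divisible by a monic polynomial of degree $\sum_i\max(m_i-j,0)$. Its top $\sum_i\min(m_i,j)$ coefficients determine the others, which proves (17).

### D.2 The module $\mathcal C$ is cyclic

In (13), choose $f$ with a prescribed expansion at one of the points $0,1$ and a zero of high order at the other. This moves any mode acting on $L_0$ or $L_1$ to modes of the same current acting on $M^\vee$. Hence $\mathcal C$ is spanned by the elements $\xi\otimes v_1\otimes v_0$. In particular, a block is determined by $\Phi$.

Next apply (13) to $W^{(k)}$ with
$$f=w^{\lceil k/2\rceil+i}(w-1)^{\lfloor k/2\rfloor},\qquad i\ge0 .$$
At $w=0$, only levels $j$ with $2j+1<k$ occur. At $w=1$, only levels with $2j<k$ occur. By (17), both contributions reduce to scalars and to currents of spin less than $k$, which we move to $M^\vee$.

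At infinity we obtain $W^{(k)}_{i+1}$ plus modes $W^{(k)}_r$ with $r\le i$. So $\xi W^{(k)}_{i+1}$ is equivalent to a combination of $\xi$, of $\xi W^{(k)}_r$ with $r\le i$, and of $\xi W^{(l)}_r$ with $l<k$.

Filter $M^\vee$ by the total spin of the modes applied to $\xi_0$. Commutators lower the total spin, so each graded piece is spanned by products of positive modes. Induction on the total spin, and then on the level, shows that $\xi_0\otimes v_1\otimes v_0$ generates $\mathcal C$. Thus $\mathcal C=\mathcal R/\mathcal I$ for an ideal $\mathcal I$.

### D.3 The ideal vanishes

We use the fusion rules of the $W_N$ minimal models [21]. For coprime $p,p'>N$ and level $k=-N+p/p'$, the modules $\mathbf L_k(\lambda,0)$ fuse with the coefficients of $\widehat{\mathfrak{sl}}_N$ at level $p-N$. For fixed weights and large $p$, these are the Littlewood–Richardson coefficients.

Include the Heisenberg factor and use polynomial $\mathfrak{gl}_N$ weights. The module labelled by $\lambda$ then has zero modes $-\epsilon_1\lambda_i$. Our punctures correspond to
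$$\lambda\in\mathbb N\omega_n,\qquad\mu\in\mathbb N\omega_1+\mathbb N\omega_{N-n}+\mathbb N\omega_N .$$

Suppose that $\kappa$ occurs in $\lambda\otimes\mu$. For all large coprime $p,p'$, there is then a nonzero block on the irreducible quotients of our specialized modules. So $\mathcal I$ vanishes at these parameter values. The corresponding $(\epsilon_1,\epsilon_2)$ fill infinitely many lines. It remains to show that the triples $(\lambda,\mu,\kappa)$ are Zariski dense in the hyperplane $|\kappa|=|\lambda|+|\mu|$.

These triples form a semigroup [22], so it suffices to show that they span the hyperplane. By the Pieri rule, they include
$$(\omega_n,0,\omega_n),\qquad(0,\omega_j,\omega_j)\quad(j=1,\ N-n,\ N),$$
$$(\omega_n,\ \omega_{N-n},\ \omega_i+\omega_{N-i})\quad(0\le i\le n),$$
$$(\omega_n,\ \omega_1+\omega_{N-n},\ \omega_i+\omega_{N+1-i})\quad(1\le i\le N-n),$$
where $\omega_0=0$.

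Let a linear form vanish on all of them, and let $y_i$ be its value on $(0,0,\omega_i)$. Then $y_i+y_{N-i}$ is constant for $0\le i\le N$, and $y_i+y_{N+1-i}$ is constant for $1\le i\le N$. Hence $y_i=iy_1$. The first four triples now show that the form is $y_1(|\kappa|-|\lambda|-|\mu|)$.

Therefore $\mathcal I=0$. A block with $\Phi(\emptyset)=1$ exists, and it takes values in $\mathcal R$ on $M^\vee\otimes L_1\otimes L_0$. ∎
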